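\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof.} }
\def\qed{\hfill\rule{4pt}{7pt}\medskip}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Bin}{\operatorname{Bin}}

\title{Minimum degree thresholds for rainbow matchings in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $k\ge3$, all $1\le d\le k-1$ and large $n$, we determine the exact minimum $d$-degree threshold for a family of $n/k$ $k$-uniform hypergraphs on $n$ vertices to admit a rainbow perfect matching. The case $d=k-1$ is a theorem of Lu, Wang and Yu. More generally, for rainbow matchings of any size, we show that once the degrees exceed those of the space construction, the only obstruction is a divisibility barrier over an abelian group of order at most $k$. This gives the exact threshold for every size $t\le n/k-1$. It also gives the asymptotic threshold for near perfect matchings, which differs from the one conjectured by Han, and a polynomial time decision algorithm down to the exact space bound.
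\end{abstract}

\section{Introduction}

A {\it $k$-graph} $H$ has a vertex set $V(H)$ and an edge set $E(H)\subseteq\binom{V(H)}{k}$. For $S\subseteq V(H)$, we write $N_H(S)$ for the family of sets $T$ disjoint from $S$ with $S\cup T\in E(H)$, and call $|N_H(S)|$ the {\it degree} of $S$. The least degree of a $d$-set is denoted by $\delta_d(H)$. The subgraph induced on $S$ is $H[S]$, and $H-S:=H[V(H)\setminus S]$. A {\it matching} $M$ is a set of disjoint edges, and $V(M)$ is their union. Given $k$-graphs $F_1,\dots,F_t$ on a common vertex set, a {\it rainbow matching} consists of disjoint edges $e_i\in E(F_i)$, $i\in[t]$. A matching is {\it perfect} if it covers all vertices.

Throughout the paper we fix integers $k\ge3$ and $1\le d\le k-1$, and put
\[
r:=k-d,\qquad \sigma:=1-(1-1/k)^{r}.
\]
Note that $\sigma\ge1/k$. For $1\le t\le n/k$, let $m(n,t)$ be the largest value of $\min_i\delta_d(F_i)$ over all families $\{F_1,\dots,F_t\}$ of $k$-graphs on $[n]$ that have no rainbow matching.

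Two standard constructions bound $m(n,t)$ from below. In the {\it space construction}, each $F_i$ consists of the $k$-sets meeting a fixed set of $t-1$ vertices. Its minimum $d$-degree is
\[
s(n,t):=\binom{n-d}{r}-\binom{n-d-t+1}{r}=\big(1-(1-t/n)^r+O(1/n)\big)\binom{n-d}{r}.
\]
For the {\it parity construction}, let $k\mid n$. Given $A\subseteq[n]$ and $i\in\{0,1\}$, let $H^i(A)$ consist of the $k$-sets $e$ with $|e\cap A|\equiv i\pmod 2$. It has no perfect matching if $|A|\not\equiv in/k\pmod2$. Set
\[
\pa(n):=\max\{\delta_d(H^i(A)): |A|\not\equiv in/k\pmod 2\}=\big(1/2+o(1)\big)\binom{n-d}{r}.
\]
R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} proved that $\pa(n)$ is the co-degree threshold for a perfect matching in one $k$-graph. Lu, Wang and Yu \cite{LWY} extended this to families.

\begin{theorem}[Lu, Wang and Yu]\label{old}
If $d=k-1$, $k\mid n$ and $n$ is sufficiently large, then $m(n,n/k)=\pa(n)$.
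\end{theorem}

You \cite{You} gave the same formula for $d\ge k/2$, the range treated for one hypergraph by Treglown and Zhao \cite{TZ13}. The exact rainbow threshold is also known for $(k,d)=(3,1)$ \cite{LYY3} and $(k,d)=(4,1)$ \cite{LWY4}. Cheng, Han, Wang and Wang \cite{CHWW} showed that the rainbow and the ordinary thresholds agree asymptotically for all $d$. After the proof of Feige's conjecture \cite{FHW,NW}, Han, Lu, Wang and Yuan \cite{HLWY} completed the determination of the exact threshold for one hypergraph, as conjectured in \cite{TZ16}. Our first result contains all of these.

\begin{theorem}\label{main}
If $k\mid n$ and $n$ is sufficiently large, then
\[
m(n,n/k)=\max\{s(n,n/k),\ \pa(n)\}.
\]
\end{theorem}

We also treat all smaller sizes. For a subset $P$ of an abelian group, let $jP$ be the set of sums of $j$ elements of $P$, with repetition allowed and $0P=\{0\}$. For $\ell\ge0$, define
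\[
g(r,\ell):=\sup\ \min_{h\in G}\ \Pr(\omega_1+\dots+\omega_r=h).
\]
The supremum is over all finite abelian groups $G$ and all independent, identically distributed $G$-valued $\omega_1,\dots,\omega_r$ whose support $P$ satisfies $\ell P\ne G$. We have $g(r,0)=1/2$, $g(r,\ell)\le1/(\ell+2)$, and $g(r,\ell)=0$ for $\ell\ge r$; see Section 2.

\begin{theorem}\label{sizes}
Let $n$ be sufficiently large in terms of $k$, let $1\le t\le n/k$, and put $\ell:=n-kt$.
\begin{itemize}
\item[(i)] If $g(r,\ell)<\sigma$, then $m(n,t)=s(n,t)$. In particular, this holds if $\ell\ge k-d$ or $\ell+2>1/\sigma$.
\item[(ii)] If $g(r,\ell)\ge\sigma$, then $m(n,t)=(g(r,\ell)+o(1))\binom{n-d}{r}$.
\end{itemize}
Both statements remain true if only families with $F_1=\dots=F_t$ are allowed.
\end{theorem}

Thus $m(n,t)=s(n,t)$ for every $t\le n/k-1$. The same holds for every $t<n/k$ if $d\le0.59k$ or $d=k-1$, and for every $t\le n/k$ if $d=1$. For large $n$, this gives rainbow versions of the theorems of Bollob\'as, Daykin and Erd\H{o}s \cite{BDE} and of Han \cite{Han15}, two questions raised in \cite{LWY}. For one hypergraph, exact results in parts of this range appear in \cite{LYY}, and an asymptotic result for $\ell\ge k-d$ appears in \cite{CGHW}. Han \cite{Han16} conjectured an asymptotic formula for $t=\lfloor n/k\rfloor$ in which only two-part constructions over $\Z_{\ell+2}$ occur. We show in Section 7 that other groups can do better, so that conjecture is false.

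As in \cite{LYY3,LWY}, we encode a family by a single hypergraph. A $(k+1)$-graph $\F$ is {\it $(1,k)$-partite} with classes $X,V$ if each edge has one vertex in $X$ and $k$ vertices in $V$. The elements of $X$ are called {\it colors}, and $F_x$ is the $k$-graph on $V$ with edge set $N_\F(\{x\})$. Rainbow matchings of $\{F_x:x\in X\}$ correspond to matchings of $\F$ covering $X$. We always write
\[
t=|X|,\qquad n=|V|,\qquad \ell=n-kt\ge0.
\]

For a map $\phi$ from $X\cup V$ to an abelian group $G$, let $\phi(S):=\sum_{z\in S}\phi(z)$. We call $\phi$ a {\it divisibility barrier of order $q$} if $|G|=q$ and
\[
\phi(V(M))+\phi(L)\ne\phi(X\cup V)
\]
for every matching $M$ of $\F$ with at most $q-1$ edges and every $\ell$-set $L\subseteq V\setminus V(M)$. This is a variant of the notion of solubility of Keevash, Knox and Mycroft \cite{KKM}. If $\F$ has a divisibility barrier, then no matching covers $X$ (Lemma~\ref{group}). Theorems~\ref{main} and~\ref{sizes} will be deduced from the following converse.

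\begin{theorem}\label{general}
Let $\gamma>0$ and let $n$ be sufficiently large in terms of $k$ and $\gamma$. Let $\F$ be $(1,k)$-partite with $1\le t\le n/k$ and $\delta_d(F_x)>s(n,t)$ for all $x\in X$. Suppose that no matching of $\F$ covers $X$. Then $\ell<r$, and $\F$ has a divisibility barrier whose order $q$ satisfies $\ell+2\le q\le1/\sigma$ and
\[
\min_{x\in X}\delta_d(F_x)\le\big(\min\{1/q,\ g(r,\ell)\}+\gamma\big)\binom{n-d}{r}.
\]
\end{theorem}

The closest earlier characterizations concern perfect matchings in one hypergraph. They are those of \cite{KKM} and \cite{Han17} for $d=k-1$, and those of Han and Treglown \cite{HT} and Gan and Han \cite{GH}, which assume that the degree exceeds the fractional matching threshold by a constant factor.

Section 2 contains facts about the extremal configurations, and Section 3 treats hypergraphs close to the space construction. We build absorbing devices in Section 4 and find almost perfect matchings in Section 5. These are combined in Section 6 to handle all other hypergraphs. The three theorems are deduced in Section 7. Apart from standard facts, we use only two outside results, Theorems~\ref{feige} and~\ref{kahn}.

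\section{Properties of extremal configurations}

Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$. We start with some elementary facts about groups.

\begin{lemma}\label{group}
Let $G$ be an abelian group.
\begin{itemize}
\item[(i)] If $|G|=q$, then every finite sequence in $G$ can be partitioned into zero-sum subsequences of length at most $q$ and a remainder of length at most $q-1$.
\item[(ii)] If $G$ is generated by a finite set $P$ with $0\in P$, and $jP\ne G$, then $|(j+1)P|>|jP|\ge j+1$.
\item[(iii)] If $\F$ has a divisibility barrier, then no matching of $\F$ covers $X$.
\end{itemize}
\end{lemma}

\pf For (i), any $q$ terms have $q+1$ initial sums, counting the empty one, and two of these coincide. So we can remove a nonempty zero-sum subsequence and repeat.

For (ii), note that $iP\subseteq(i+1)P$. If equality holds, then the finite set $iP$ is invariant under translation by each element of $P$, and hence equals $G$. So all these inclusions with $i\le j$ are strict.

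For (iii), suppose that $M^*$ covers $X$, and let $L$ be the set of uncovered vertices. By (i), some $M\subseteq M^*$ with $|M|\le q-1$ has $\phi(V(M))=\phi(V(M^*))$. Then $M,L$ violate the definition of a barrier. \qed

In the definition of $g(r,\ell)$ we may translate the variables so that $0\in P$. If the minimum is positive, then $rP=G\ne\ell P$. Hence $\ell<r$, and $|G|\ge\ell+2$ by (ii). This proves the bounds stated in the introduction. The value $g(r,0)=1/2$ is attained by the uniform distribution on $\Z_2$.

A family may contain both $H^0(A)$ and $H^1(A)$, and may then have no rainbow perfect matching although each member has a perfect matching. The next lemma shows that such families do not raise the threshold.

\begin{lemma}\label{parity}
Let $n$ be large and $t=n/k$. If $\F$ has a divisibility barrier of order $2$, then $\min_x\delta_d(F_x)\le\pa(n)$.
\end{lemma}

\pf Let $\phi:X\cup V\to\Z_2$ be the barrier. Then $\phi(X\cup V)=1$ and $\phi(e)=0$ for every edge $e$. Put $A:=\{v\in V:\phi(v)=1\}$ and $a:=|A|$. We have $F_x\subseteq H^{\phi(x)}(A)$ for all $x$, and $a\not\equiv\phi(X)\pmod2$.

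We are done if $a\not\equiv\phi(x)t\pmod 2$ for some $x$. Otherwise $\phi$ takes both values on $X$, and so $a$ and $t$ are even. It then suffices to show that
\[
m_0:=\min\{\delta_d(H^0(A)),\delta_d(H^1(A))\}\le\pa(n).
\]
If $\min\{a,n-a\}\le d$, then one of these $k$-graphs has $O(n^{k-1})$ edges, and $m_0=O(n^{r-1})$. So assume $d<a<n-d$.

Let $c_0(u)$ and $c_1(u)$ count the $r$-subsets of an $(n-d)$-set that meet a fixed $u$-subset in an even and an odd number of elements, respectively. A $d$-set with $j$ vertices in $A$ has degrees $c_0(a-j)$ and $c_1(a-j)$, in some order, in the two $k$-graphs. Hence $c_0(u),c_1(u)\ge m_0$ for $a-d\le u\le a$. In particular, $m_0\le\frac12\binom{n-d}{r}$.

Take a set $A'$ of size $a+1$, and choose $i$ with $c_i(a+1)\ge\frac12\binom{n-d}r$. In $H^i(A')$, a $d$-set avoiding $A'$ has degree $c_i(a+1)\ge m_0$. Every other $d$-set has degree $c_0(u)$ or $c_1(u)$ for some $a+1-d\le u\le a$. Thus $\delta_d(H^i(A'))\ge m_0$. Since $|A'|$ is odd and $t$ is even, $\pa(n)\ge m_0$. \qed

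For small $t$ there is no obstruction other than space. The induction below is modeled on that of Huang, Loh and Sudakov \cite{HLS}.

\begin{lemma}\label{small}
There is $c=c(k)>0$ such that the following holds for $1\le t\le cn$. If $F_1,\dots,F_t$ are $k$-graphs on $[n]$ with $\delta_d(F_i)>s(n,t)$ for all $i$, then they have a rainbow matching.
\end{lemma}

\pf The case $t=1$ is trivial, so let $t\ge2$. Suppose that some vertex $v$ has degree more than $k(t-1)n^{k-2}$ in some $F_i$. For $j\neq i$ we have
\[
\delta_d(F_j-v)>s(n,t)-\binom{n-d-1}{r-1}=s(n-1,t-1).
\]
By induction these $t-1$ $k$-graphs have a rainbow matching, and some edge of $F_i$ through $v$ avoids it.

If there is no such vertex, use induction to find a rainbow matching of $F_1,\dots,F_{t-1}$. It meets at most $k^2(t-1)^2n^{k-2}\le k^2c(t-1)n^{k-1}$ edges of $F_t$. On the other hand $s(n,t)\ge(t-1)\binom{n-d-t+1}{r-1}$, so $F_t$ has $\Omega((t-1)n^{k-1})$ edges. For small $c$, one of them extends the matching. \qed

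We now fix $c$ as in Lemma~\ref{small} and $\gamma$ as in Theorem~\ref{general}. We choose further constants from right to left so that
\[
1/n\ll\eta\ll\xi\ll\rho\ll\tau\ll\mu\ll\beta\ll1/K\ll\theta\ll\zeta\ll\eps\ll\alpha\ll\gamma,\,c,\,1/k,
\]
where $K$ is an integer. {\it In Sections 3--6, $\F$ is $(1,k)$-partite, $cn\le t\le n/k$, and $\delta_d(F_x)>s(n,t)$ for all $x\in X$.} In particular, every vertex of $X\cup V$ lies in $\Omega(n^k)$ edges of $\F$.

We say that $\F$ is {\it extremal} if there is $U\subseteq V$ with $|U|=n-t$ such that $\F[X\cup U]$ has at most $\eps n^{k+1}$ edges.

\section{Hypergraphs close to extremal configurations}

For one hypergraph, the parity exception in the next lemma was found by Han \cite{Han17}.

\begin{lemma}\label{close}
Suppose that $\F$ is extremal. Then $\F$ has a matching covering $X$, unless $r=1$, $\ell=0$ and $\F$ has a divisibility barrier of order $2$.
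\end{lemma}

\pf Given a partition $(A,B)$ of $V$, the {\it type} of a set $\{x\}\cup f$, with $x\in X$ and $f\in\binom Vk$, is $|f\cap A|$. A $d$-set $D\subseteq B$ lies in exactly $s(n,|A|+1)$ $k$-sets that meet $A$. Consecutive values of $s(n,\cdot)$ differ by at most $n^{r-1}$. So the degree condition gives, for each $x\in X$,
\begin{equation}\label{missing}
|\{f\notin E(F_x):D\subseteq f,\ f\cap A\ne\emptyset\}|\le|\{f\in E(F_x):D\subseteq f\subseteq B\}|+\big(\big||A|-t\big|+1\big)n^{r-1}.
\end{equation}

Let $U$ witness that $\F$ is extremal, and put $S:=V\setminus U$. Summing \eqref{missing} over all $x$ and $D$ for the partition $(S,U)$, we see that there are $O(\eps)n^{k+1}$ non-edges of type 1. Let $A^*$ be the set of vertices of $S$ that lie in at most $\alpha n^k$ of these non-edges. Let $A$ be the set of those $v\in V$ that lie in at least $\alpha n^k$ edges $e$ with $e\setminus\{v\}\subseteq X\cup U$, and put $B:=V\setminus A$. Then $A^*\subseteq A$, and both $S\setminus A^*$ and $A\cap U$ have size $O(\eps/\alpha)n$.

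From now on, types refer to $(A,B)$. There are $O(\eps/\alpha)n^{k+1}$ edges of type 0. Let $X_0$ be the set of colors that lie in at least $\alpha n^k$ of them. With $\eps_1:=\sqrt\eps$, we have
\[
|A\triangle S|,\ |A\setminus A^*|,\ |X_0|\le\eps_1n.
\]

\medskip
{\bf Claim 1.} Each vertex of $A$ lies in at least $\alpha n^k/2$ edges of type 1. Each vertex of $(X\setminus X_0)\cup A^*\cup B$ lies in $O(\alpha)n^k$ non-edges of type 1.
\medskip

The assertions about $A$ and $A^*$ follow from their definitions, as $|A\triangle S|\le\eps_1n$. For $x\in X\setminus X_0$, sum \eqref{missing} over all $D$. A vertex $v\in B$ lies in at most $(\alpha+\eps_1)n^k$ edges of type 0, and for it we sum \eqref{missing} over all $x$ and all $D\ni v$.

\medskip
{\bf Claim 2.} $\F-X_0$ has a matching $M^*$ with at least $3\eps_1n$ edges, all of type 2 or all of type 3. If $r\ge2$, we can take them to be of type 2.
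\medskip

If $r\ge2$, then a set of type 2 has at least $d$ vertices in $B$. Summing \eqref{missing} shows that only $O(\eps_1)n^{k+1}$ of the $\Omega(n^{k+1})$ such sets are non-edges, and we choose $M^*$ greedily. If $r=1$, then $\delta_{k-1}(F_x)\ge t$ for all $x$. By extending $(k-1)$-sets with two vertices in $A$, we greedily find at least $6\eps_1n$ disjoint edges of types 2 and 3 in $\F-X_0$. Keeping the more frequent type proves Claim 2.

\medskip
Put $\chi(x):=0$ for $x\in X_0$ and $\chi(x):=1$ for $x\in X\setminus X_0$. Define the {\it excess} of a matching $M$ by
\[
\ex(M):=|A\setminus V(M)|-|X\setminus(X_0\cup V(M))|.
\]
Adding an edge of color $x$ and type $j$ changes the excess by $\chi(x)-j$. Let $\Delta:=\ex(\emptyset)=|A|-t+|X_0|$, so that $|\Delta|\le2\eps_1n$.

\medskip
{\bf Claim 3.} Unless the exception in the lemma occurs, there is a matching $M_1$ with $|M_1|\le3\eps_1n$ and $0\le\ex(M_1)\le\ell$.

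\medskip
{\it Case} 1. $\Delta<0$.

Put $h:=t-|A|$, so that $|X_0|<h\le\eps_1n$. Since $|B|-h=n-t$, every color $x$ satisfies
\[
\delta_d(F_x[B])>s(n,t)-s(n,|A|+1)=s(|B|,h).
\]
Choose $h$ colors including all of $X_0$. By Lemma~\ref{small}, they are covered by a matching of $h$ edges of type 0. This matching has excess $0$.

\medskip
{\it Case} 2. $\Delta\ge0$, and $r\ge2$ or $\ell\ge1$ or $\Delta$ is even.

The edges of $M^*$ all lower the excess by 1, or all lower it by 2. So some subset of $M^*$ has excess $0$ or $1$, and we can achieve $0$ if $r\ge2$ or $\Delta$ is even.

\medskip
{\it Case} 3. $\Delta\ge1$ is odd, $r=1$ and $\ell=0$.

Let $\phi:X\cup V\to\Z_2$ be the indicator function of $A\cup(X\setminus X_0)$. Then $\phi(X\cup V)=1$. Either $\phi$ is a barrier, or some edge $e_0$, of color $x$ and type $j$, has $j\not\equiv\chi(x)\pmod2$. In the latter case choose such an edge with $j$ minimum. The number $\ex(\{e_0\})=\Delta+\chi(x)-j$ is even. We show that it is at least $-1$, and hence nonnegative.

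This is clear if $j\le2$. If $j\ge3$, then no edge of color $x$ has type $j-2$. So a $(k-1)$-set with exactly $j-2$ vertices in $A$ has all its neighbors in $F_x$ inside $A$. This gives $|A|-(j-2)\ge t$, and therefore
\[
\Delta+\chi(x)-j\ge|X_0|+\chi(x)-2\ge-1.
\]
Now add edges of $M^*$ disjoint from $e_0$ until the excess is $0$. This proves Claim 3.

\medskip
Extend $M_1$ greedily, first covering the rest of $X_0$ by edges of type 0, and then covering the rest of $A\setminus A^*$ by edges of type 1. Only $O(\eps_1)n$ vertices are ever used, and each vertex to be covered lies in at least $\alpha n^k/2$ edges of the required type. So this is possible, and it does not change the excess.

Let $X',A',B'$ be the uncovered parts of $X,A,B$, and put $t':=|X'|\ge cn/2$. We have $t'\le|A'|\le t'+\ell$ and $|A'|+|B'|=kt'+\ell$. Thus we can choose disjoint $t'$-sets $V_0=X'$, $V_1\subseteq A'$ and $V_2,\dots,V_k\subseteq B'$. By Claim 1, each of their vertices lies in $O(\alpha)n^k$ transversals of $V_0,\dots,V_k$ that are not edges.

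We finish with a cyclic switching, as in \cite[Lemma 3.2]{LWY}. Partition $V_0\cup\dots\cup V_k$ into $t'$ transversals, as many as possible of them edges. Suppose that one of them, $e_0$, is not an edge. For a sequence $e_1,\dots,e_k$ of other distinct members of the partition, write $e_i\cap V_j=\{v_{i,j}\}$ and set
\[
f_i:=\{v_{i+j,\,j}:0\le j\le k\}\qquad(0\le i\le k),
\]
with first indices taken modulo $k+1$. For fixed $i$, the set $f_i$ contains a fixed vertex of $e_0$ and determines the sequence. So only $O(\alpha)n^k<(t'-1)\cdots(t'-k)$ sequences produce a non-edge among $f_0,\dots,f_k$. For any other sequence, replacing $e_0,\dots,e_k$ by $f_0,\dots,f_k$ gives a better partition, a contradiction. Hence all $t'$ transversals are edges, and they complete a matching covering $X$. \qed

\section{Absorbing devices}

In this section we assume that $\ell\le\xi n$. We use the lattice-based absorbing method of Han \cite{Han17}, which builds on absorption \cite{RRS}, reachability \cite{LM} and robust edge lattices \cite{KM}. Our partition is obtained by dependent random choice. It may have many parts, but a sumset argument shows that the resulting group is small.

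A set $Q\subseteq X\cup V$ is {\it balanced} if $|Q\cap V|=k|Q\cap X|$. Let $\mathcal T$ be the family of all $k$-subsets of $X\cup V$. Two distinct vertices $u,v$ are {\it linked} if $|N_\F(\{u\})\cap N_\F(\{v\})|\ge\tau^3|\mathcal T|$.

\begin{lemma}\label{partition}
There is a partition $W_0,W_1,\dots,W_{K'}$ of $X\cup V$, with $K'\le K$ and $|W_0|\le\theta n$, such that the following holds for each $i\ge1$. The set $W_i$ lies in $X$ or in $V$, it has at least $\beta n$ vertices, and each of its vertices is linked to all but at most $\tau n$ of the others.
\end{lemma}

\pf Choose $T_1,\dots,T_K\in\mathcal T$ uniformly and independently, and let $N_i:=\{z:T_i\cup\{z\}\in E(\F)\}$. Each $N_i$ lies in $X$ or in $V$. A given vertex belongs to $N_i$ with probability $\Omega(1)$, so the expected number of vertices outside $\bigcup_i N_i$ is at most $\theta n/6$. Call a pair {\it bad} if it is not linked but lies in some $N_i$. The expected number of bad pairs is at most $2K\tau^3n^2\le\tau^2n^2/3$. By Markov's inequality, we may fix a choice with at most $\theta n/2$ vertices outside $\bigcup_i N_i$ and at most $\tau^2n^2$ bad pairs.

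Put into $W_0$ the vertices outside $\bigcup_i N_i$, and the at most $2\tau n$ vertices that are in more than $\tau n$ bad pairs. Classify the other vertices by the first $N_i$ containing them, and move every class of size less than $\beta n$ into $W_0$. Then $|W_0|\le\theta n/2+2\tau n+K\beta n\le\theta n$. \qed

Fix such a partition, numbered so that $W_1\subseteq V$. For $Q$ disjoint from $W_0$, let $\mathbf i(Q):=(|Q\cap W_i|)_{i\ge1}\in\Z^{K'}$. A vector is {\it robust} if it equals $\mathbf i(e)$ for at least $\mu n^{k+1}$ edges $e$ of $\F-W_0$, and we call these edges robust as well. At most $K^{k+1}\mu n^{k+1}$ edges of $\F-W_0$ are not robust.

Let $\Lambda\subseteq\Z^{K'}$ be the lattice generated by the robust vectors, and let $\mathbf u_i$ be the $i$th unit vector. For $z\in W_i$ with $i\ge1$, define $\phi(z)\in\Z^{K'}/\Lambda$ by
\[
\phi(z):=\begin{cases}\mathbf u_i-\mathbf u_1+\Lambda,&\text{if }z\in V,\\ \mathbf u_i+k\mathbf u_1+\Lambda,&\text{if }z\in X.\end{cases}
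\]
Then $\phi(Q)=\mathbf i(Q)+\Lambda$ for every balanced $Q$ disjoint from $W_0$. In particular, robust edges have sum zero. Let $P:=\{\phi(v):v\in V\setminus W_0\}$, which contains $0$, and let $G$ be the group generated by $P$. Let $\omega_1,\dots,\omega_r$ be the labels of $r$ independent uniformly random vertices of $V\setminus W_0$. Finally, put $\delta:=\min_x\delta_d(F_x)/\binom{n-d}r$, and note that $\delta\ge\sigma-O(\xi)$.

\begin{lemma}\label{labels}
The group $G$ has order $q\le1/\sigma$ and contains $\phi(x)$ for all $x\in X\setminus W_0$. Moreover, $\Pr(\omega_1+\dots+\omega_r=h)\ge\delta-O(\theta)>0$ for all $h\in G$.
\end{lemma}

\pf Fix a class $W_i\subseteq X$ with $i\geq 1$, say with label $a$, and fix $h\in dP$. There are $\Omega(\beta^{d+1}n^{d+1})$ pairs $(x,D)$ with $x\in W_i$, $D\in\binom{V\setminus W_0}d$ and $\phi(D)=h$. As $\mu\ll\beta$, for one such pair the set $\{x\}\cup D$ lies in at most $\theta n^r$ non-robust edges of $\F-W_0$. It also lies in at most $\theta n^r$ edges meeting $W_0$. All other edges containing it have sum zero, so
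\begin{equation}\label{walk}
\Pr(\omega_1+\dots+\omega_r=-a-h)\ge\delta-O(\theta)\ge\sigma-O(\theta).
\end{equation}
It follows that $a\in G$ and $|dP|\le|rP|$. The events in \eqref{walk} are disjoint for distinct $h$, and $(\lfloor1/\sigma\rfloor+1)\sigma>1$. Since $\theta\ll1/k$, we get $|dP|\le\lfloor1/\sigma\rfloor$.

It remains to show that $dP=G$. If $d>r$, then $rP\subseteq(r+1)P\subseteq dP$, and these sets are equal because $|dP|\le|rP|$. By Lemma~\ref{group}(ii), they equal $G$. Now let $d\le r$. If $d=1$ then $\sigma>1/2$, and if $d\ge2$ then $\sigma>1-e^{-1/2}>1/3$. In both cases $|dP|\le\lfloor1/\sigma\rfloor\le d$, and Lemma~\ref{group}(ii) again gives $dP=G$. \qed

Each $z\in W_0$ lies in $\Omega(n^k)$ edges whose other vertices avoid $W_0$. Since $q\le k$, we can choose $\phi(z)\in G$ so that $\Omega(n^k)$ of these edges have sum zero. This completes the definition of a map $\phi:X\cup V\to G$.

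\begin{lemma}\label{absorb}
Let $Z\subseteq X\cup V$ with $|Z|\le2\xi n$. There is a balanced set $R$, disjoint from $Z$, with $|R|\le(k+2)\theta n$ and $\phi(R)=0$, that has the following property. If $Y$ is balanced and disjoint from $R\cup Z$, and $|Y\cap X|\le2\eta n$ and $\phi(Y)=0$, then $\F[R\cup Y]$ has a perfect matching.
\end{lemma}

\pf A {\it block} is a nonempty balanced set $Q$, disjoint from $W_0$, with $|Q\cap X|\le q$ and $\phi(Q)=0$. An {\it absorbing device} for $Q$ is a set $J$, disjoint from $Q\cup Z$, such that both $\F[J]$ and $\F[J\cup Q]$ have perfect matchings.

\medskip
{\bf Claim.} There is $C=C(k,K)$ such that every block has at least $\rho n^b$ absorbing devices of size $b$, for some $b\le C$.
\medskip

Let $Q$ be a block. Since $\mathbf i(Q)\in\Lambda$, there are robust vectors, not necessarily distinct, with
\begin{equation}\label{relation}
\mathbf i(Q)+\mathbf v_1^-+\dots+\mathbf v_{a^-}^-=\mathbf v_1^++\dots+\mathbf v_{a^+}^+.
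\end{equation}
The number of possibilities for $\mathbf i(Q)$ and for the set of robust vectors is bounded in terms of $k$ and $K$. So we may assume that
\[
b:=(k+1)(a^-+a^+)+k(k+1)a^+\le C(k,K).
\]

Choose edges $e_j^\pm$ with $\mathbf i(e_j^\pm)=\mathbf v_j^\pm$ uniformly and independently. List the vertices of each edge in a fixed order of $X\cup V$ in which every class is an interval. Then the class at each position of each list is known in advance. By \eqref{relation}, we can fix a class-preserving bijection from the positions of $Q,e_1^-,\dots,e_{a^-}^-$ to those of $e_1^+,\dots,e_{a^+}^+$. It produces $(k+1)a^+$ pairs of vertices $(u,v)$, with $v$ in some $e_j^+$ and independent of $u$.

A given position of a random edge holds a given vertex with probability $O(1/(\mu n))$. So each pair fails to be linked with probability $O(\tau/\mu)$. The probability that the edges meet one another or meet $Q\cup Z$ is $O(C\xi/\mu)$. Hence none of these events occurs for at least half of the choices.

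Fix such a choice. For each pair $(u,v)$ in turn, choose $T_{uv}\in N_\F(\{u\})\cap N_\F(\{v\})$ disjoint from $Q\cup Z$ and from all sets chosen earlier. There are at least $\tau^3|\mathcal T|/2$ options each time. Let $J$ be the union of all the $e_j^\pm$ and $T_{uv}$, so that $|J|=b$. The edges $e_j^-$ and $T_{uv}\cup\{v\}$ form a perfect matching of $\F[J]$. The edges $e_j^+$ and $T_{uv}\cup\{u\}$ form a perfect matching of $\F[J\cup Q]$. Each $J$ arises at most $b!$ times, and $\rho\ll\tau$, so the claim follows.

\medskip
Select each $b$-subset of $X\cup V$, for $k+1\le b\le C$, independently with probability $\xi n^{1-b}$. In expectation there are $O(\xi)n$ selected sets and $O(\xi^2)n$ intersecting pairs of them. There are only polynomially many blocks. So, by Markov's and Chernoff's inequalities, there is an outcome in which bounds of these two forms hold and every block has at least $\rho\xi n/2$ selected devices.

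Discard the sets that meet another selected set, and those that are not a device for any block. Then use Lemma~\ref{group}(i) to discard at most $q-1$ further sets so that the union $R_1$ of the rest has $\phi(R_1)=0$. We have $|R_1|\le\theta n$, and every block retains at least $\rho\xi n/4\ge2\eta n$ devices.

Next, cover $W_0\setminus(Z\cup R_1)$ greedily by at most $\theta n$ disjoint zero-sum edges that avoid $Z\cup R_1$. This is possible because each vertex of $W_0$ lies in $\Omega(n^k)$ zero-sum edges. Let $R$ be the union of $R_1$ and these edges.

A set $Y$ as in the statement avoids $W_0$. Split it into balanced $(k+1)$-sets, and use Lemma~\ref{group}(i) to group them into at most $2\eta n$ blocks; the remainder also has sum zero since $\phi(Y)=0$. Assigning distinct devices to these blocks gives a perfect matching of $\F[R\cup Y]$. \qed

\section{Almost perfect matchings}

The link between fractional matchings and sums of independent random variables is due to Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFHRRS}; see also Ferber and Jain \cite{FJ}. We need the sharp form of Feige's inequality, proved in \cite{FHW} and in \cite[Theorem 1.3]{NW}. We state it after rescaling by $p_0:=1/(r+1)$.

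\begin{theorem}[Fu et al.; Nie and Wei]\label{feige}
If $Y_1,\dots,Y_r$ are independent nonnegative random variables, each of mean $p_0$, then $\Pr(Y_1+\dots+Y_r<1)\ge(1-p_0)^r$.
\end{theorem}

A stability theorem based on this inequality was proved by Cao, Liu and Zhang \cite{CLZ} and used in \cite{HLWY}. We derive the form that we need directly. For a random variable $Y$, write $\Psi(Y):=\Pr(Y_1+\dots+Y_r<1)$, where the $Y_i$ are independent copies of $Y$.

\begin{lemma}\label{equality}
Let $Y\ge0$ have mean $p\le p_0$. Then $\Psi(Y)\ge(1-p)^r$. If equality holds and $Y\le1$, then $Y\in\{0,1\}$ almost surely.
\end{lemma}

\pf Let $Y'$ equal $Y$ with probability $\lambda:=(1-p_0)/(1-p)$, and equal $1$ otherwise. Then $\E Y'=p_0$ and $\Psi(Y')=\lambda^r\Psi(Y)$. So Theorem~\ref{feige} gives the inequality, and it suffices to treat equality when $p=p_0$. Put $\kappa:=(1-p_0)^r$.

For $(a,b)\in[0,p_0]\times[p_0,1]$, let $\nu_{a,b}$ be the law on $\{a,b\}$ with mean $p_0$. It is weakly continuous in $(a,b)$. As in the Skorokhod embedding, the law of $Y$ is a mixture $\int\nu_{a,b}\,d\pi(a,b)$. Consider the probability that $r$ independent variables with laws $\nu_{a_1,b_1},\dots,\nu_{a_r,b_r}$ have sum less than $1$. This is a lower semicontinuous function of the parameters. It is at least $\kappa$ by Theorem~\ref{feige}, and its integral against $\pi^{\otimes r}$ is $\kappa$. Hence it equals $\kappa$ on the support of $\pi^{\otimes r}$. In particular, if $(a,b)$ is in the support of $\pi$ and $W$ has law $\nu_{a,b}$, then $\Psi(W)=\kappa$. We show that this forces $(a,b)=(0,1)$.

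If $a>0$, then $W':=(W-a)/(1-ra)$ is nonnegative and has mean less than $p_0$. So $\Psi(W)=\Psi(W')>\kappa$, a contradiction. Thus $a=0$. With $j:=\lceil1/b\rceil\le r+1$, we have
\[
\Psi(W)=\Pr(\Bin(r,p_0/b)\le j-1)\ge f(j):=\Pr(\Bin(r,jp_0)\le j-1).
\]
Here $f(1)=\kappa$ and $f(r+1)=1$. So it is enough to show that $f(j+1)>f(j)$ for $1\le j\le r-1$.

Put $u:=r+1-j\ge2$ and $B:=\Pr(\Bin(r,jp_0)=j)$. The derivative of $\Pr(\Bin(r,y)\le j)$ with respect to $y$ is $-(r-j)\binom rjy^j(1-y)^{r-j-1}$. Integrating it with $y=(j+z)p_0$ gives
\[
f(j+1)-f(j)=B\Big(1-\frac{u-1}{u}\int_0^1(1+z/j)^j(1-z/u)^{u-2}\,dz\Big).
\]
The integral is at most
\[
\int_0^1e^{2z/u}\,dz=\sum_{i\ge0}\frac{(2/u)^i}{(i+1)!}<\sum_{i\ge0}u^{-i}=\frac u{u-1},
\]
as required. \qed

\begin{lemma}\label{stability}
Let $c/2\le p\le p_0$, and let $Y\ge0$ satisfy $\E Y\le p$ and $\Psi(Y)\le(1-p)^r+\sqrt\theta$. Then $\E Y\ge(1-\zeta)p$ and $\Pr(Y<\zeta)\ge1-p-\zeta$.
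\end{lemma}

\pf Otherwise, for some fixed $\zeta\in(0,1)$, there is a sequence of counterexamples with $\theta\to0$. Replacing $Y$ by $\min\{Y,1\}$ preserves a counterexample. So, along a subsequence, $p\to p^*>0$ and the variables converge weakly to some $Y^*$ with values in $[0,1]$. Then $\E Y^*\le p^*$, and $\Psi(Y^*)\le(1-p^*)^r$ by lower semicontinuity. By Lemma~\ref{equality}, $Y^*$ takes values in $\{0,1\}$ and has mean $p^*$. Hence both conclusions hold far enough along the subsequence, a contradiction. \qed

A {\it fractional matching} is a nonnegative weighting of the edges such that the edges at any vertex have total weight at most $1$. Its {\it size} is the sum of all weights. The {\it load} of a pair of vertices is the total weight of the edges containing both. We use the following form of the nibble theorem \cite{Kahn}.

\begin{theorem}[Kahn]\label{kahn}
For all $k$ and $\eta>0$ there is an integer $T$ with the following property. If a $(k+1)$-graph has a fractional matching of size $w$ in which every pair has load at most $2/T$, then it has a matching of size at least $(1-\eta)w$.
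\end{theorem}

The device of averaging fractional matchings that avoid previously saturated pairs, which ends the next proof, is also used in \cite{HLWY}.

\begin{lemma}\label{almost}
Suppose that $\F$ is not extremal. Let $Z\subseteq X\cup V$ satisfy $|Z|\le2k\theta n$ and $|V\setminus Z|\ge k|X\setminus Z|$. Then $\F-Z$ has a matching covering all but at most $\eta n$ of its colors.
\end{lemma}

\pf Put $X':=X\setminus Z$, $V':=V\setminus Z$, $t':=|X'|$, $n':=|V'|$ and $p:=t'/n'$. Then $c/2\le p\le1/k\le p_0$ and $|p-t/n|=O(\theta)$. Take $T$ from Theorem~\ref{kahn}, and let $T':=(d+1)(kT+1)$. For a graph $\Gamma$ on $X'\cup V'$, let $\F_\Gamma$ consist of the edges of $\F-Z$ that contain no edge of $\Gamma$.

\medskip
{\bf Claim.} If $\Gamma$ has maximum degree at most $kT$, then $\F_\Gamma$ has a fractional matching of size at least $t'-T'$.
\medskip

Suppose not. By linear programming duality, there is $w:X'\cup V'\to[0,1]$ of total weight less than $t'-T'$ such that $w(e)\ge1$ for all edges $e$ of $\F_\Gamma$. Raise the $T'$ smallest weights on $V'$ to the largest of them, $\lambda$. The total weight is still less than $t'$. Put
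\[
y(v):=w(v)-\lambda\ge0\quad(v\in V'),\qquad b_x:=1-w(x)-k\lambda\quad(x\in X').
\]
Then $y$ vanishes on at least $T'$ vertices, and every edge $\{x\}\cup f$ of $\F_\Gamma$ has $y(f)\ge b_x$. As $kt'\le n'$,
\[
\sum_{x\in X'}b_x=t'-w(X')-k\lambda t'>w(V')-\lambda n'=y(V')\ge0.
\]
Rescale $y$ and the $b_x$ by a common positive factor so that $\sum_xb_x=t'$. Then $y(V')<t'$.

Choose a color $x$ for which $b:=b_x$ is largest, so that $b\ge1$. Greedily choose a $d$-set $D\subseteq V'$ with $y(D)=0$ such that $\{x\}\cup D$ is independent in $\Gamma$. This set lies in at least $s(n,t)-O(|Z|+T)n^{r-1}$ edges of $\F_\Gamma$. Let $Y:=y(v)/b$ for a uniformly random $v\in V'$. It follows that
\[
\E Y\le p/b\qquad\text{and}\qquad\Psi(Y)\le(1-p)^r+O(\theta).
\]
By Lemma~\ref{stability}, $b\le1/(1-\zeta)\le1+2\zeta$, and the set $U:=\{v\in V':y(v)<\zeta b\}$ has size at least $(1-p-\zeta)n'\ge n-t-2\zeta n$.

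The $b_x$ have mean $1$ and are at most $1+2\zeta$, so at most $4\zeta t'$ of them are less than $1/2$. As $k\zeta b<1/2$, no other color lies in an edge of $\F_\Gamma[X'\cup U]$. Hence $\F[X\cup U]$ has $O(\zeta)n^{k+1}$ edges. This remains true when vertices are added or removed to make $|U|=n-t$. So $\F$ is extremal, and this contradiction proves the claim.

\medskip
We now choose fractional matchings $f_1,\dots,f_T$ in turn. Let $\Gamma_i$ consist of the pairs with load at least $1$ under $f_1+\dots+f_{i-1}$. The loads of the pairs at any vertex sum to at most $kT$, so the claim applies to $\Gamma_i$. Let $f_i$ be the resulting fractional matching of $\F_{\Gamma_i}$.

Every pair has load at most $2$ under $f_1+\dots+f_T$. Applying Theorem~\ref{kahn} to the average of the $f_i$ gives a matching of size at least $(1-\eta)(t'-T')\ge t'-\eta n$. \qed

\section{Hypergraphs not close to extremal configurations}

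\begin{lemma}\label{notclose}
Suppose that $\F$ is not extremal. Then $\F$ has a matching covering $X$, unless $\ell\le\xi n$ and the map $\phi$ of Section 4 is a divisibility barrier.
\end{lemma}

\pf {\it Case} 1. $\ell>\xi n$.

Put each vertex of $V$ into a set $Z$ independently with probability $\xi/2$. By the bounded differences inequality, with high probability $|Z|\le\xi n$ and every $F_x[Z]$ has $\Omega(\xi^kn^k)$ edges. By Lemma~\ref{almost}, $\F-Z$ has a matching that misses at most $\eta n$ colors. Since $\eta\ll\xi$, these colors can be covered greedily using vertices of $Z$.

\medskip
{\it Case} 2. $\ell\le\xi n$, and $\phi$ is not a barrier.

There are a matching $M_0$ with at most $q-1$ edges and an $\ell$-set $L\subseteq V\setminus V(M_0)$ such that $Z:=V(M_0)\cup L$ has $\phi(Z)=\phi(X\cup V)$. The complement of $Z$ is balanced and has sum zero. Let $R$ be given by Lemma~\ref{absorb}.

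By Lemma~\ref{almost}, $\F-(Z\cup R)$ has a matching that misses at most $\eta n$ of its colors. By Lemma~\ref{group}(i), we can delete at most $q-1$ of its edges to obtain a matching $M_1$ with $\phi(V(M_1))=0$. The set $Y$ of vertices outside $Z\cup R\cup V(M_1)$ is balanced, has at most $2\eta n$ colors, and has sum zero. So $\F[R\cup Y]$ has a perfect matching $M_2$, and $M_0\cup M_1\cup M_2$ covers $X$. \qed

\section{Concluding remarks}

We first deduce the theorems stated in the introduction.

\medskip
\noindent{\bf Proof of Theorem~\ref{general}.} By Lemma~\ref{small}, $t>cn$. Suppose first that $\F$ is extremal. By Lemma~\ref{close}, $r=1$, $\ell=0$ and there is a barrier of order $q=2\le k=1/\sigma$. Averaging over the colors and the $(k-1)$-subsets of the set $U$ in the definition of extremality gives
\[
\min_x\delta_{k-1}(F_x)\le t+O(\eps)n\le(n-d)/2.
\]
As $g(1,0)=1/2$, all the conclusions hold.

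Now suppose that $\F$ is not extremal. By Lemma~\ref{notclose}, $\ell\le\xi n$ and the map $\phi$ of Section 4 is a barrier. Each element of $P$ labels at least $\beta n>\ell$ vertices of $V$. So $\ell P\ne G$, since otherwise some $\ell$-set $L\subseteq V$ would have $\phi(L)=\phi(X\cup V)$.

By Lemma~\ref{labels}, $q\le1/\sigma$ and $rP=G$. Hence $\ell<r$, and Lemma~\ref{group}(ii) gives $q\ge\ell+2$. Finally,
\[
\delta-O(\theta)\le\min_{h\in G}\Pr(\omega_1+\dots+\omega_r=h)\le\min\{1/q,\ g(r,\ell)\},
\]
and $\theta\ll\gamma$. \qed

\noindent{\bf Proof of Theorem~\ref{main}.} The two constructions give the lower bound. Suppose that a family has no rainbow perfect matching and that all its minimum $d$-degrees exceed both $s(n,n/k)$ and $\pa(n)$. Theorem~\ref{general} with $\gamma=1/10$ gives a barrier of order $q\ge2$ with $1/q+1/10\ge1/2-o(1)$. Thus $q=2$, contrary to Lemma~\ref{parity}. \qed

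\noindent{\bf Proof of Theorem~\ref{sizes}.} The space construction gives $m(n,t)\ge s(n,t)$. If $\ell\ge r$, then Theorem~\ref{general} gives equality. For each of the finitely many $\ell<r$, we have $s(n,t)=(\sigma+o(1))\binom{n-d}r$. So Theorem~\ref{general}, with $\gamma$ small, gives (i) and the upper bound in (ii).

For the lower bound in (ii), take $G$ and $\omega_1,\dots,\omega_r$, with support $P$, as in the definition of $g(r,\ell)$. Assume that $g_0:=\min_h\Pr(\omega_1+\dots+\omega_r=h)$ is positive, so that $rP=G$. Label $n-r$ vertices by elements of $P$, with frequencies tending to the law of $\omega_1$. Then label the last $r$ vertices by elements of $P$ so that the sum of all labels is not in $\ell P$.

Let $H$ consist of the zero-sum $k$-sets. Then $\delta_d(H)\ge(g_0-o(1))\binom{n-d}r$. A matching of size $t$ in $H$ would leave $\ell$ vertices whose labels have a sum outside $\ell P$, which is impossible. Now let $g_0$ tend to $g(r,\ell)$. Both lower bounds use identical members $F_i$, which proves the last assertion. \qed

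Han \cite{Han16} conjectured that, for one $k$-graph and $n\equiv\ell\pmod k$ with $0\le\ell<k$, the threshold for a matching of size $\lfloor n/k\rfloor$ is $(\max\{\sigma,g'\}+o(1))\binom{n-d}r$. Here $g'$ is the largest limiting normalized minimum $d$-degree of the $k$-graphs whose edges are the $k$-sets $e$ with $|e\cap A|\equiv j\pmod{\ell+2}$, over all choices of $A$ and $j$.

\begin{corollary}
Han's conjecture is false for $k\ge54$, $d=k-4$ and $\ell=3$.
\end{corollary}

\pf Here $r=4$ and $\sigma<4/k\le2/27$. Consider one of Han's $k$-graphs with $|A|=yn$. If $y\in\{o(1),1-o(1)\}$, its normalized minimum $d$-degree is $o(1)$: some $d$-set then needs a vertex from the small side in every extension, or the $k$-graph has $o(n^k)$ edges, unless the small side has fewer than four vertices.\footnote{Degenerate choices of $A$ are excluded in Han's construction by the divisibility condition $|A|\equiv\lfloor n/k\rfloor j+\ell+1\pmod{\ell+2}$, which we impose throughout. Under this condition the $k$-graph has no matching of size $\lfloor n/k\rfloor$, and a side with at most three vertices gives normalized minimum degree $o(1)$: either almost all $k$-sets are non-edges, or a $d$-set meeting that side has degree $o(n^r)$; the side cannot be empty when all $k$-sets are edges.} Otherwise all residues modulo $5$ occur as $|D\cap A|$ for $d$-sets $D$. So one $d$-set extends only by 4-sets inside $A$, and another only by 4-sets outside $A$. Hence $g'\le\max_y\min\{y^4,(1-y)^4\}=1/16$.

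Now take $G=\Z_3^2$ and the uniform distribution on $P=\{(0,0),(1,0),(0,1)\}$. We have $(2,2)\notin3P$. Among the $81$ sequences in $P^4$, each of $(0,0),(1,0),(0,1)$ is the sum of $9$. Each of $(2,0),(0,2),(2,2)$ is the sum of $6$, and each of $(1,1),(2,1),(1,2)$ is the sum of $12$. Therefore $g(4,3)\ge2/27>\max\{\sigma,g'\}$, and Theorem~\ref{sizes}(ii) applies. \qed

The proof of Theorem~\ref{general} also gives an algorithm.

\begin{corollary}\label{algorithm}
For fixed $k$ and $d$, one can decide in polynomial time whether $k$-graphs $F_1,\dots,F_t$ on $[n]$, with $t\le n/k$ and $\delta_d(F_i)>s(n,t)$ for all $i$, have a rainbow matching.
\end{corollary}

\pf Bounded $n$ is handled by exhaustive search. For large $n$ and $\ell\ge r$, the answer is yes. If $\ell<r$, find the partition of Lemma~\ref{partition} by trying all $T_1,\dots,T_K$, and compute $G$ and $\phi$. Since $q$ and $\ell$ are bounded, we can test by exhaustive search whether $\phi$ is a barrier. If $\ell=0$, also test for a barrier of order 2; this is a system of linear equations over $\Z_2$. By Lemmas~\ref{group}(iii), \ref{close} and~\ref{notclose}, a rainbow matching exists if and only if no barrier is found. \qed

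We have $s(n,n/k)<\sigma\binom{n-d}r$. So Corollary~\ref{algorithm} decides the existence of a perfect matching in a $k$-graph of normalized minimum $d$-degree at least $\sigma$. Below any smaller constant the problem is NP-complete \cite{Szy}. For constants larger than $\sigma$, polynomial time solvability was conjectured in \cite{KKM} and follows from \cite{GH} and Feige's inequality. The boundary value $\sigma$ was treated for $d=k-1$ in \cite{Han17}.

Some questions remain. All our results require $n$ to be large in terms of $k$, and, as in \cite{TZ13,HLWY}, the quantity $\pa(n)$ is given as a maximum over explicit hypergraphs. When $\ell\ge1$ and $g(r,\ell)\ge\sigma$, Theorem~\ref{general} characterizes the families above the space bound that have no rainbow matching, but we determine $m(n,t)$ only asymptotically. It would be interesting to find the groups and distributions that attain $g(r,\ell)$, and then the exact threshold in these cases.

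\end{document}
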